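# Multi-scale reflecting Brownian motion with an arbitrary P-matrix: stability, exponential moments and the sharp total-variation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Chen, Dai and Glynn proved that the scaled stationary law of a semimartingale reflecting Brownian motion (SRBM) in the multi-scaling regime converges weakly to a product of exponential laws. They assumed a P reflection matrix, positive recurrence and a uniform moment bound, and asked whether that bound holds for all P-matrices. We show that the P-matrix property alone gives positive recurrence and uniform exponential moments once the scales are sufficiently separated. We then prove convergence in exponentially weighted total variation, with error linear in the largest ratio of consecutive scales. This rate is optimal. Finally, P-matrices are exactly the matrices for which the limit theorem holds in every ordering of the coordinates.

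## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Let $\Gamma$ be a positive definite $d\times d$ matrix, and let $R$ be a nonsingular completely-S matrix with columns $R_1,\dots,R_d$. For $\delta\in(0,\infty)^d$, consider the SRBM in $\mathbb R_+^d$ with drift $-R\delta$:
$$dZ=dB+R\,(dY-\delta\,dt).\tag{1}$$
Here $B$ is a driftless Brownian motion with covariance $\Gamma$. Each $Y_i$ is continuous and nondecreasing, and increases only when $Z_i=0$. A *P-matrix* is a matrix whose principal minors are all positive. Every P-matrix is completely-S.

We write $|\cdot|$ for the maximum norm, and put
$$\varepsilon_k=\frac{\delta_{k+1}}{\delta_k},\qquad \varepsilon=\max_{k<d}\varepsilon_k,\qquad \hat z=(\delta_1z_1,\dots,\delta_dz_d).$$
If $\pi$ is a stationary distribution, its boundary probability measures $\nu_i$ are defined by
$$\delta_i\,\nu_i(g)=\mathbb E_\pi\int_0^1g(Z(t))\,dY_i(t).$$
We write $\hat Z$ for the scaled vector when $Z$ has law $\pi$.

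For a P-matrix $R$, let $U$ be the unique unit lower triangular matrix such that $H=UR$ is upper triangular. Then $H_{kk}$ is the ratio of the $k$th to the $(k-1)$st leading principal minor of $R$, so $H_{kk}>0$. Put
$$\Sigma=U\Gamma U',\qquad m_k=\frac{\Sigma_{kk}}{2H_{kk}}.$$
Let $\gamma$ be the law of $d$ independent exponential variables with means $m_1,\dots,m_d$. The rows of $U$ are the vectors $u_k'$ of [GCDG], and the $m_k$ are the same as there.

### 1.2 Previous results

The multi-scale regime was introduced by Dai, Glynn and Xu [DGX] for generalized Jackson networks. The moment bounds needed there were proved in [GCD].

For SRBMs, Guang, Chen, Dai and Glynn [GCDG, Theorem 1] take $\delta_k=r^k$ and prove $\hat Z\Rightarrow\gamma$ as $r\to0$ under three assumptions:

1. $R$ is a P-matrix.
2. The SRBMs are positive recurrent.
3. $\pi(\hat z_k^d)=O(1)$ and $\nu_i(\hat z_k^d)=o(1/r)$ for all $i,k$.

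They verify assumptions 2 and 3 for M-matrices, for lower triangular matrices and for $d=2$. They leave assumption 3 for general P-matrices as an open problem. They also observe an error of order $r$ numerically in two dimensions, and leave this for future study.

Dai and Huo [DH] treat a related model, multiclass networks with static buffer priorities. They obtain a weak product-form limit and polynomial moment bounds, assuming a P reflection matrix, stability, and a moment bound for the high-priority queues. Chen, Dai and Guang [CDG] prove process-level limits for M-matrices, with general separated scales and with blocks of scales. To my knowledge, no rate of convergence and no total-variation convergence has been proved in this regime, even for M-matrices.

Stability is not automatic. For $d\ge3$, a P-matrix $R$ and a vector $\delta>0$ need not give a positive recurrent SRBM. See [BDH], which completes the classification for $d=3$.

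### 1.3 New results

**Theorem 1.** *Let $R$ be any P-matrix. There are constants $\varepsilon_0,a,C>0$, depending only on $(R,\Gamma)$, such that the following hold for every $\delta>0$ with $\varepsilon\le\varepsilon_0$.*

*(a) The SRBM is positive recurrent and has a unique stationary distribution $\pi$.*

*(b) $\pi(e^{a|\hat z|})\le C$, and $\nu_i(e^{a|\hat z|})\le C$ for every $i$.*

*(c) For every Borel function $g$ with $|g(x)|\le e^{a|x|}$,*
$$|\mathbb E g(\hat Z)-\gamma(g)|\le C\varepsilon .$$

For $\delta_k=r^k$ we have $\varepsilon=r$. Thus (a) and (b) remove assumptions 2 and 3, and (b) solves the open problem of [GCDG]. Part (c) gives an $O(r)$ error in total variation, in Wasserstein-1 distance, and for every mixed moment. In particular, it proves the numerically observed $O(r)$ bounds for means and correlations, in every dimension.

To state the lower bound, put
$$\chi_k=\Sigma_{k,k+1}-H_{k,k+1}m_{k+1}-\tfrac12U_{k+1,k}\Sigma_{kk},\qquad 1\le k<d.$$

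**Theorem 2.** *Let $R$ be a P-matrix and $1\le k<d$. There is a bounded Lipschitz function $h$, not depending on $\delta$, such that*
$$\mathbb E h(\hat Z)-\gamma(h)=-\chi_k\varepsilon_k+O(\varepsilon^2).$$

For fixed $R$, each $\chi_k$ is a nonzero linear function of $\Sigma$, hence of $\Gamma$. So for every P-matrix and every $\Gamma$ outside $d-1$ hyperplanes, the total-variation and Wasserstein-1 errors have exact order $\varepsilon$. When $\delta_k=r^k$, one nonzero $\chi_k$ suffices. For $d=2$,
$$\chi_1=\frac{R_{11}R_{22}}{2\det R}\Big(2\Gamma_{12}-\frac{R_{21}}{R_{11}}\Gamma_{11}-\frac{R_{12}}{R_{22}}\Gamma_{22}\Big),$$
which vanishes exactly under the skew-symmetry condition of Harrison and Williams [HW].

**Theorem 3.** *Let $R$ be nonsingular and completely-S. Suppose that, along some sequence of vectors $\delta$ with $\varepsilon\to0$, stationary distributions exist and the laws of $\hat Z$ are tight. Then all leading principal minors of $R$ are positive. Consequently, such a sequence exists for each of the $d!$ orderings of the coordinates if and only if $R$ is a P-matrix.*

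### 1.4 Method

The main new ingredient is a deterministic bound for all solutions of the Skorokhod problem (Proposition 5). It needs neither uniqueness nor monotonicity of the reflection map. Section 4 turns it into estimates near the boundary. Section 5 deduces regularity of $\pi$, and Section 6 applies Stein's method.

Several ideas are borrowed. Gaussian elimination of $R$ is used in [GCDG, CDG]. Stein's method for stationary laws through their stationary equation follows [BD]. The self-bounding smoothing argument in Section 6 is modelled on Bolthausen [Bo] and Götze [Gö]. Obtaining regularity from the noise in a final time interval is in the spirit of [DR].

## 2. Standard tools

Write $\operatorname{Osc}(f;s,t)=\sup_{s\le u\le v\le t}|f(v)-f(u)|$. A *solution* of $dz=dx+S\,dy$ is a continuous pair $(z,y)$ satisfying this equation, with $z\ge0$, $y$ nondecreasing, and $\int z_j\,dy_j=0$ for all $j$. We use four published results.

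**(F1)** [TW] For a completely-S reflection matrix, any drift and any starting point, the SRBM exists. The law of $(Z,Y)$ is unique, and these laws form a Feller continuous strong Markov family.

**(F2)** [BE; see also W] If $S$ is completely-S, there is $C_S$ such that every solution of $dz=dx+S\,dy$ satisfies
$$\operatorname{Osc}(z;s,t)+\operatorname{Osc}(y;s,t)\le C_S\operatorname{Osc}(x;s,t).$$

**(F3)** [DW] If $R$ is completely-S and every solution of $dz=R(dy-\delta\,dt)$ tends to $0$, then the SRBM is positive recurrent and has a unique stationary distribution.

**(F4)** [FP] If $S$ is a P-matrix, then $\max_jv_j(Sv)_j>0$ for every $v\ne0$.

Suppose $Z$ is stationary. By (F2), $Z(1)-Z(0)$ and $Y(1)-Y(0)$ are integrable. Truncation and dominated convergence show that the first has mean zero. Since $R$ is nonsingular, the second has mean $\delta$. Hence $\nu_i$ is indeed a probability measure, supported on $\{z_i=0\}$. Itô's formula gives the basic adjoint relationship [HW]:
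$$\tfrac12\sum_{j,l}\Gamma_{jl}\,\pi(\partial_{jl}f)+\sum_i\delta_i\,(\nu_i-\pi)(R_i\cdot\nabla f)=0,\qquad f\in C_b^2.\tag{2}$$

**Scaling.** The process $\lambda^{-1}Z(\lambda^2t)$ is an SRBM with $\delta$ replaced by $\lambda\delta$. This changes neither $\varepsilon$ nor the laws of $\hat z$ under $\pi$ and the $\nu_i$.

In Sections 3–7, $R$ is a P-matrix. Constants depend only on $(R,\Gamma)$ unless stated otherwise. We decrease $\varepsilon_0\le1$ finitely many times.

## 3. A pathwise bound and stability

For $0\le k<d$, let $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,d\}$, and put
$$L^k=R_{JI}R_{II}^{-1},\qquad S^k=R_{JJ}-L^kR_{IJ},$$
with $S^0=R$. Each $S^k$ is a P-matrix, because its principal minor on $Q\subseteq J$ equals $\det R_{I\cup Q,I\cup Q}/\det R_{II}$.

If $(z,y)$ solves $dz=db+R(dy-\delta\,dt)$, eliminating $y_I$ shows that $(z_J,y_J)$ solves
$$dz_J=d\big(b_J-L^kb_I+L^kz_I\big)+S^k(dy_J-\delta_J\,dt).\tag{3}$$
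We also write $z_{\le k}$ for $z_I$ and $z_{>k}$ for $z_J$.

The first lemma says that a drift along minus the $i$th column drains coordinate $i$, whatever happens on the other faces.

**Lemma 4.** *Let $S$ be a P-matrix. There are $\alpha,K_0>0$ such that, for every index $i$ and every $\lambda>0$, each solution of $dz=d\xi+S(dy-\lambda e_i\,du)$ on $[s,t]$ satisfies*
$$z_i(t)-z_i(s)\le-\alpha\lambda(t-s)+K_0\big(\operatorname{Osc}(\xi;s,t)+y_i(t)-y_i(s)\big).$$

*Proof.* By (F4) and compactness,
$$2\alpha:=\min_{|v|=1}\max_jv_j(Sv)_j>0.$$
By rescaling time and space, we may assume $[s,t]=[0,1]$, $\lambda=1$ and $y(0)=\xi(0)=0$.

Suppose no $K_0$ works. Then, for some $i$, there are solutions $(z^n,y^n)$ with
$$z^n_i(1)-z^n_i(0)>-\alpha+n\rho_n,\qquad \rho_n:=\operatorname{Osc}(\xi^n;0,1)+y^n_i(1).$$
By (F2), the oscillations of $z^n$ and $y^n$ on any interval $[u,u']$ are at most $C(u'-u+\rho_n)$. Hence $\rho_n\to0$.

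By the Arzelà–Ascoli theorem, along a subsequence $y^n\to y$ and $z^n-z^n(0)\to w$ uniformly, and $z_j^n(0)\to z_j^0\in[0,\infty]$ for each $j$. The limits $y,w$ are Lipschitz, and
$$w(u)=S(y(u)-ue_i),\qquad y_i\equiv0,\qquad w_i(1)\ge-\alpha.$$

If $z_j^0+w_j(u)>0$, then $y_j$ is constant near $u$. If $z_j^0+w_j(u)=0$, then $w_j$ has a minimum at $u$. So $\dot y_j\dot w_j=0$ almost everywhere.

Put $v=\dot y-e_i$. Almost everywhere, $v_i=-1$ and $v_j(Sv)_j=0$ for $j\ne i$. Since $|v|\ge1$, this forces
$$-\dot w_i=v_i(Sv)_i\ge2\alpha.$$
Thus $w_i(1)\le-2\alpha$, a contradiction. ∎

Fix $\alpha,K_0$ that work for all of $S^0,\dots,S^{d-1}$.

**Proposition 5.** *There are $\varepsilon_0,c_0,C_0>0$, depending only on $R$, with the following property. Let $\varepsilon\le\varepsilon_0$, and let $(z,y)$ solve $dz=db+R(dy-\delta\,dt)$ on $[0,T]$ for a continuous path $b$. If $1\le k\le d$ and $x\ge0$ satisfy*
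$$|z_{\le k}(0)|\le x+c_0\delta_kT,\qquad \operatorname{Osc}(b;s,T)\le x+c_0\delta_k(T-s)\quad(0\le s\le T),$$
*then $|z_{\le k}(T)|\le C_0x$.*

*Proof.* We prove the statement for each $k$ by induction, with constants $c^{(k)}$ nonincreasing in $k$ and $C^{(k)}$ nondecreasing in $k$. Then we take $c_0=c^{(d)}$ and $C_0=C^{(d)}$. The case $k=0$ is empty; set $c^{(0)}=1$ and $C^{(0)}=0$.

Assume the hypotheses for $k$ with a constant $c^{(k)}\le c^{(k-1)}$ chosen below. Put $x_s=x+c^{(k)}\delta_k(T-s)$. For $u\le s\le T$,
$$|z_{<k}(0)|\le x_s+c^{(k)}\delta_ks,\qquad \operatorname{Osc}(b;u,s)\le x_u=x_s+c^{(k)}\delta_k(s-u).$$
Since $\delta_k\le\delta_{k-1}$, the induction hypothesis on $[0,s]$ gives
$$|z_{<k}(s)|\le C^{(k-1)}x_s\qquad(0\le s\le T).\tag{4}$$

Now let $s$ be the last zero of $z_k$ in $[0,T]$, or $s=0$ if there is none. In both cases $z_k(s)\le x_s$, and $y_k$ is constant on $[s,T]$.

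Use (3) with $k-1$ in place of $k$, and move the drift terms $\delta_j$ with $j>k$ into the driving path. Apply Lemma 4 on $[s,T]$ with $i=k$ and $\lambda=\delta_k$. By (4), and because $x_u\le x_s$ for $u\ge s$,
$$z_k(T)\le x_s-\alpha\delta_k(T-s)+K_1\big\{(1+C^{(k-1)})x_s+\varepsilon\delta_k(T-s)\big\},$$
where $K_1$ depends only on $R$. Choose
$$\varepsilon_0\le\frac{\alpha}{2K_1},\qquad C^{(k)}=(1+K_1)(1+C^{(k-1)}),\qquad c^{(k)}=\min\Big\{c^{(k-1)},\frac{\alpha}{2C^{(k)}}\Big\}.$$
Then $z_k(T)\le C^{(k)}x_s-\frac\alpha2\delta_k(T-s)\le C^{(k)}x$. Together with (4) at time $T$, this completes the induction. ∎

**Proof of Theorem 1(a).** Take $b=0$, $x=0$ and $k=d$. Every solution satisfies $z(T)=0$ for all $T\ge|z(0)|/(c_0\delta_d)$. Apply (F3). ∎

From now on, $(Z(t))_{t\in\mathbb R}$ is the two-sided stationary process. Let $\mathcal F_t$ be generated by $Z$ and the increments of $B,Y$ up to time $t$. Given $\mathcal F_t$, the future is an SRBM started at $Z(t)$. In particular, the increments of $B$ after $t$ are independent of $\mathcal F_t$.

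Define
$$M_k(t)=\sup_{s\le t}\{\operatorname{Osc}(B;s,t)-c_0\delta_k(t-s)\}.$$
By stationarity, $Z(-n)/n\to0$ in probability, hence almost surely along a subsequence. Proposition 5 on $[-n,t]$ with $x=M_k(t)$ therefore gives, almost surely,
$$|Z_{\le k}(t)|\le C_0M_k(t)\qquad\text{for all }t\text{ and }k.\tag{5}$$

By Brownian scaling, the law of $\delta_kM_k(0)$ does not depend on $\delta$. The Gaussian bound $\mathbb P(\operatorname{Osc}(B;-n,0)\ge u)\le Ce^{-cu^2/n}$ gives, for $x\ge2c_0$,
$$\mathbb P(\delta_kM_k(0)>x)\le\sum_{n\ge1}\mathbb P\big(\operatorname{Osc}(B;-n,0)>x+c_0(n-1)\big)\le Ce^{-c'x}.$$
Hence, for some $a_0>0$,
$$\pi(e^{a_0|\hat z|})\le\mathbb E\exp\Big(a_0C_0\max_k\delta_kM_k(0)\Big)\le C.\tag{6}$$

## 4. Estimates near the boundary

On the time scale of a fast coordinate, visits of a slower coordinate $Z_i$ to zero are rare. To bound moments under $\nu_i$, we must keep the small factor that expresses this rarity.

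Let $N$ be the least integer $n\ge1$ such that $\operatorname{Osc}(B;-u,0)\le c_0u$ for all real $u\ge n$. It is finite almost surely, and for some $c_1>0$,
$$\{N=n\}\subseteq\mathcal A_n:=\{\operatorname{Osc}(B;-n,0)\ge c_0(n-1)\},\qquad \mathbb P(\mathcal A_n)\le Ce^{-2c_1n}.\tag{7}$$

Suppose $0\le k<d$ and $\delta_k\ge1\ge\delta_{k+1}$, with the convention $\delta_0=\infty$. For $-N\le t\le0$ and $s\le t$,
$$\operatorname{Osc}(B;s,t)\le c_0\max(N,|s|)\le c_0N+c_0(t-s).$$
So $M_k(t)\le c_0N$ on $[-N,0]$ if $k\ge1$. By (5), (3) and (F2),
$$\sup_{[-N,0]}|Z_{\le k}|+\operatorname{Osc}(Z;-N,0)+\operatorname{Osc}(Y_{>k};-N,0)\le C_1N.\tag{8}$$

Let $\mathcal E_i=\{\min_{[-1,0]}Z_i\le2\}$.

**Lemma 6.** *There are $a_1,\delta_*\in(0,1]$ and $C$ with the following property. Suppose $0\le k<i\le d$, $\delta_k\ge1$ and $\delta_{k+1}\le\delta_*$. Then every $a_1$-Lipschitz function $\phi:\mathbb R_+^d\to\mathbb R$ satisfies*
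$$\mathbb E\big[\exp\{\phi(Z(0))+a_1|\hat Z_{\le k}(0)|+a_1N\};\ \mathcal E_i\big]\le C\delta_i\,\nu_i(e^\phi).$$

*Proof.* Let $D_x=\{z\ge0:|z_{\le k}|\le x,\ z_i\le x\}$.

*Step 1: forcing $Y_i$ to increase.* Let $K\ge1$ and $0<\kappa\le\min(1,c_0/|R_i|)$ be constants chosen below. Put $\delta_*=\kappa/K$. For $x>0$, put $T=Kx/\kappa$, so that $\delta_{k+1}T\le x$. Define
$$\tilde B(t)=B(t)-B(0)+\kappa tR_i,\qquad \mathcal G=\Big\{\sup_{[0,T]}|\tilde B|\le x/2\Big\}.$$

On $\mathcal G\cap\{Z(0)\in D_x\}$, we have $\operatorname{Osc}(B;s,t)\le x+c_0(t-s)$ for $0\le s\le t\le T$. So Proposition 5 gives $|Z_{\le k}|\le C_0x$ on $[0,T]$.

Equation (1) can be written as $dZ=d\tilde B+R(dY-(\delta+\kappa e_i)dt)$. By (3), on the same event,
$$dZ_J=d\xi+S^k(dY_J-\kappa e_i\,dt),\qquad \operatorname{Osc}(\xi;0,T)\le C_2x.$$
Here $\xi=\tilde B_J-L^k\tilde B_I+L^kZ_I-tS^k\delta_J$, and $C_2$ does not depend on $K$ or $\kappa$. Lemma 4 gives
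$$-x\le Z_i(T)-Z_i(0)\le-\alpha Kx+K_0\big(C_2x+Y_i(T)-Y_i(0)\big).$$

Fix $K$ so large that this forces $Y_i(T)-Y_i(0)\ge x$. By (F2), we also have $\operatorname{Osc}(Z;0,T)\le C_3x$, with $C_3$ independent of $\kappa$. Since $\mathcal G$ is independent of $Z(0)$,
$$\delta_iT\,\nu_i(e^\phi)=\mathbb E\int_0^Te^{\phi(Z)}\,dY_i\ \ge\ xe^{-a_1C_3x}\,\mathbb P(\mathcal G)\,\pi(e^\phi\mathbf 1_{D_x}).$$

The Cameron–Martin formula, the symmetry of $B$ and Jensen's inequality give
$$\mathbb P(\mathcal G)\ge\exp\big(-\tfrac12\kappa^2T\,R_i'\Gamma^{-1}R_i\big)\ \mathbb P\Big(\sup_{[0,T]}|B-B(0)|\le x/2\Big).$$
The first factor is at least $e^{-C_4\kappa x}$, with $C_4$ independent of $\kappa$. Since $T$ is linear in $x$, the second factor is at least $1/2$ for $x\ge x_0(\kappa)$. Using $D_x\subseteq D_{x_0}$ for smaller $x$, we obtain
$$\pi(e^\phi\mathbf 1_{D_x})\le C_\kappa\,\delta_i\,\nu_i(e^\phi)\,e^{(a_1C_3+\kappa C_4)x}\qquad\text{for all }x>0.\tag{9}$$

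*Step 2: summing over the values of $N$.* Put $C_5=C_1+2$. By (8), on $\{N=n\}\cap\mathcal E_i$,
$$Z(-n)\in D_{C_5n},\qquad \phi(Z(0))\le\phi(Z(-n))+a_1C_5n.$$

Let $M_j^n$ be the supremum defining $M_j(0)$, restricted to $s\in[-n,0]$. We always have $M_j^n\le M_j(0)$. On $\{N=n\}$, equality holds for $j\le k$, because $\delta_j\ge1$ makes the omitted terms nonpositive.

The variables $M_j^n$ and the event $\mathcal A_n$ are jointly independent of $Z(-n)$. By (5) and (7), the expectation in the lemma is therefore at most
$$\sum_{n\ge1}e^{a_1(C_5+1)n}\ \pi(e^\phi\mathbf 1_{D_{C_5n}})\ \mathbb E\Big[\exp\Big(a_1C_0\max_{j\le k}\delta_jM_j^n\Big);\mathcal A_n\Big],$$
where an empty maximum is $0$.

If $2a_1\le a_0$, the last factor is at most $Ce^{-c_1n}$, by Cauchy–Schwarz, (6) and (7). Insert (9), and choose $\kappa$ and $a_1$ so small that
$$a_1(C_5+1)+(a_1C_3+\kappa C_4)C_5\le c_1/2.$$
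The series is then at most $C\delta_i\nu_i(e^\phi)$. ∎

**Proof of Theorem 1(b).** Take $\varepsilon_0\le\delta_*$. In view of (6), it suffices to bound $\nu_i(e^{a\hat z_j})$ for each $i,j$ and small $a>0$.

If $j<i$, scale so that $\delta_j=1$, and take $k=j$. The process $Y_i$ can increase on $[-1,0]$ only on the event $\mathcal E_i$. By (8) and Lemma 6 with $\phi=0$,
$$\delta_i\nu_i(e^{a\hat z_j})=\mathbb E\int_{-1}^0e^{aZ_j}\,dY_i\le\mathbb E[C_1Ne^{aC_1N};\mathcal E_i]\le C\delta_i.$$

If $j\ge i$, scale so that $\delta_i=1$, and take $k=i-1$. Then $\delta_j\le1$, so (8) gives
$$\nu_i(e^{a\hat z_j})\le\mathbb E\big[C_1Ne^{aC_1N}e^{a\hat Z_j(0)}\big]\le C.$$
The last step uses Cauchy–Schwarz, (6) and (7). ∎

**Corollary 7.** *There is $a_2>0$ such that Theorem 1(b) holds with $a=a_2$ and, for all $i$ and all $\ell\ge\varepsilon/\delta_i$,*
$$\mathbb E\Big[e^{a_2|\hat Z(0)|}\Big(1+\frac{\operatorname{Osc}(B;-\ell^2,0)^2}{\ell^2}\Big);\ \min_{[-\ell^2,0]}Z_i\le2\ell\Big]\le C\delta_i\ell.\tag{10}$$

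*Proof.* Scale so that $\ell=1$. Then $\delta_{i-1}\ge\delta_i/\varepsilon\ge1$. If $\delta_i>\delta_*$, use (6) and Cauchy–Schwarz.

Otherwise apply Lemma 6 with $k=i-1$ and $\phi(z)=a_2|\hat z_{\ge i}|$. This function is $a_1$-Lipschitz when $a_2\le a_1$. Conclude using Theorem 1(b) and $\operatorname{Osc}(B;-1,0)\le c_0N$. ∎

## 5. Regularity of the stationary law

Let $\eta=(\eta_1,\dots,\eta_d)$ be independent of $Z$, with independent coordinates that have a fixed smooth even density supported in $[-1,1]$.

**Lemma 8.** *If $\varepsilon\le\sigma\le1$ and $g\in C_c^\infty(\mathbb R^d)$ satisfies $|g(x)|\le e^{a_2|x|}$, then*
$$|\mathbb Eg(\hat Z+\sigma\eta)-\mathbb Eg(\hat Z)|\le C\sigma.$$

*Proof.* Fix $i$, and take $\hat Z=\hat Z(0)$. While $Z_i>0$, one component of the noise moves $Z_i$ and no other coordinate. We integrate by parts in that component.

*Step 1: smooth cutoffs.* For $\ell>0$ and $t\le0$, let $q_\ell(t)=(t+\ell^2)^+/\ell$. Thus $0\le q_\ell\le q_\ell(0)=\ell$. Fix a smooth probability density $\psi$ supported in $(0,1)$. For a continuous real path $w$ on $(-\infty,0]$, define
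$$\Psi_\ell(w)=\iint\psi(u)\psi(v)\,\mathbf 1\{w>uq_\ell+vq_{\ell/2}\text{ on }[-\ell^2,0]\}\,du\,dv.$$

Let $F$ be either $\Psi_\ell$ or $\Psi_\ell-\Psi_{2\ell}$. Let $F'(w)$ and $F''(w)$ be the first two derivatives of $s\mapsto F(w+sq_\ell)$ at $s=0$.

Adding $sq_\ell$ to $w$ replaces $\psi(u)$ by $\psi(u+s)$ in $\Psi_\ell$, and replaces $\psi(v)$ by $\psi(v+s)$ in $\Psi_{2\ell}$. Since $\int\psi'=\int\psi''=0$, we get the following facts.

- $F,F',F''$ are bounded by an absolute constant, and vanish unless $w>0$ on $[-\ell^2,0]$.
- $\Psi_\ell(w)=1$ if $w>2\ell$ on $[-\ell^2,0]$.
- For $F=\Psi_\ell-\Psi_{2\ell}$, all of $F,F',F''$ vanish if $w>4\ell$ on $[-4\ell^2,0]$.

*Step 2: integration by parts.* Since $\Gamma$ is positive definite, $B_i$ is a linear combination of the other coordinates $B_{-i}$ plus $\tau\beta$. Here $\tau>0$ is a constant and $\beta$ is a standard Brownian motion independent of $B_{-i}$. Put $W=(\beta(0)-\beta(-\ell^2))/\ell$. We claim that
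$$\mathbb E[F\,\partial_{ii}g(\hat Z)]=\frac{1}{(\tau\delta_i\ell)^2}\,\mathbb E\big[g(\hat Z)\{(W^2-1)F-2\tau WF'+\tau^2F''\}\big],\tag{11}$$
where $F,F',F''$ are evaluated at the path $Z_i$.

Condition on $\mathcal F_{-\ell^2}$. If $Z_i(-\ell^2)=0$, both integrands vanish. Otherwise, build a process $\bar Z$ that agrees with $Z$ up to time $-\ell^2$ and then continues as follows.

Let $\bar Z_{-i}$ be the $(d-1)$-dimensional SRBM whose drift, covariance and reflection matrix are obtained from $-R\delta$, $\Gamma$ and $R$ by deleting the index $i$. Take $\beta$ independent of this SRBM and of its driving motion. Define $\bar Z_i$ by the $i$th equation of (1) with $dY_i=0$.

If we stop $\bar Z$ when $\bar Z_i$ first hits zero and continue with a $d$-dimensional SRBM, we obtain a solution of (1). By uniqueness in law (F1), $Z$ and $\bar Z$, together with their driving motions, have the same law up to that hitting time. Both integrands in (11) vanish if the hit occurs by time $0$. So it suffices to prove (11) for $\bar Z$.

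On $[-\ell^2,0]$, the process $\beta-\beta(-\ell^2)$ equals $Wq_\ell$ plus a Brownian bridge independent of $W$. Hence
$$\bar Z=\zeta+\tau Wq_\ell\,e_i\quad\text{on }(-\infty,0],$$
where $\zeta$ is independent of the standard normal variable $W$. Integrating by parts twice in $W$ gives (11).

*Step 3: summing over scales.* We have $|W|\le C\operatorname{Osc}(B;-\ell^2,0)/\ell$. For $\ell\ge\varepsilon/\delta_i$, combine (11), Step 1, and (10) at scale $2\ell$. This gives
$$\big|\mathbb E[(\Psi_\ell-\Psi_{2\ell})\,\partial_{ii}g(\hat Z)]\big|\le\frac{C}{\delta_i\ell}.$$
Also, (11) with $F=\Psi_\ell$ shows that $\mathbb E[\Psi_\ell\,\partial_{ii}g(\hat Z)]\to0$ as $\ell\to\infty$.

Put $\Psi=\Psi_{\sigma/\delta_i}(Z_i)$. Summing over $\ell=2^n\sigma/\delta_i$, $n\ge0$, gives the first bound below, and (10) gives the second:
$$|\mathbb E[\Psi\,\partial_{ii}g(\hat Z)]|\le C/\sigma,\qquad \mathbb E[(1-\Psi)e^{a_2|\hat Z|}]\le C\sigma.\tag{12}$$

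For $0\le s\le\sigma$,
$$g(x+se_i)+g(x-se_i)-2g(x)=\int_{-s}^s(s-|u|)\,\partial_{ii}g(x+ue_i)\,du.$$
Set $x=\hat Z$ and split the expectation using $1=\Psi+(1-\Psi)$. For the part with $\Psi$, use the right side and the first bound in (12), applied to translates of $g$. For the part with $1-\Psi$, use the left side and the second bound. The expectation is therefore $O(\sigma)$.

Since $\eta_i$ is symmetric, it follows that
$$|\mathbb Eg(\hat Z+\sigma\eta_ie_i)-\mathbb Eg(\hat Z)|\le C\sigma.$$
Apply this to the function $x\mapsto\mathbb Eg(x+\sigma\sum_{j<i}\eta_je_j)$, which is bounded by $e^{a_2}e^{a_2|x|}$, and sum over $i$. ∎

## 6. Proof of Theorem 1(c)

### Step 1: change of coordinates

Put $V=\operatorname{diag}(\delta)UZ=A\hat Z$, where $A_{kj}=U_{kj}\delta_k/\delta_j$. The matrix $A$ is unit lower triangular, and the entries of $A-\mathrm{Id}$ are $O(\varepsilon)$. With $|\cdot|_1$ the $\ell^1$ norm, we may assume $\frac12|x|_1\le|Ax|_1\le2|x|_1$.

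Let $\bar\pi,\bar\nu_i$ be the laws of $V$ under $\pi,\nu_i$. Since $Z_k=0$ under $\nu_k$,
$$|V_k|\le C\varepsilon|\hat Z|\qquad\nu_k\text{-almost surely}.\tag{13}$$

Let
$$\omega(v)=e^{a_3|v|_1},\qquad a_3=\min\Big\{\frac{a_2}{4d},\ \frac1{4\max_km_k}\Big\}.$$
Then $\omega(Ax)\le e^{a_2|x|/2}$. By Theorem 1(b), the integrals of $(1+|\hat Z|^2)\omega(V)$ under $\pi$ and all $\nu_i$ are uniformly bounded.

In the new coordinates, (2) reads
$$\tfrac12\sum_{j,l}\delta_j\delta_l\Sigma_{jl}\,\bar\pi(\partial_{jl}f)+\sum_{j\le i}\delta_i\delta_jH_{ji}\,(\bar\nu_i-\bar\pi)(\partial_jf)=0.\tag{14}$$
By cutoff and dominated convergence, (14) holds for every $f\in C^2$ which, with its first two derivatives, is $O(\omega)$.

Let $p$ be the density of $\gamma$ on $\mathbb R^d$. We need two elementary estimates:
$$\int\omega(x)|p(Ax)-p(x)|\,dx\le C\varepsilon,\qquad \int\omega(x)|p(x+y)-p(x)|\,dx\le C|y|\quad(|y|\le2d).\tag{15}$$
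For the first, note that $p(x)$ and $p(Ax)$ are at most $Ce^{-2a_3|x|_1}$. If $x$ and $Ax$ both lie in the orthant, the difference is at most $C\varepsilon|x|e^{-2a_3|x|_1}$. If exactly one does, then $|x_l|\le C\varepsilon|x_{<l}|$ for some $l$, and integrating in $x_l$ first gives $O(\varepsilon)$. The second estimate follows in the same way, with the strips $|x_l|\le|y|$.

Define
$$\Delta=\sup_{|h|\le\omega}|\bar\pi(h)-\gamma(h)|<\infty.$$
This is the total mass of the finite measure $\omega\,|\bar\pi-\gamma|$, so the supremum may be restricted to $h\in C_c^\infty(\mathbb R^d)$. We show that $\Delta\le C\varepsilon$.

### Step 2: smoothing

Fix such an $h$, and let $\varepsilon\le\sigma\le1$. Put $h_0(v)=\mathbb Eh(v+\sigma A\eta)$. Lemma 8 applied to $h\circ A$, together with (15), gives
$$|\bar\pi(h-h_0)|+|\gamma(h-h_0)|\le C\sigma.\tag{16}$$

For $k=1,\dots,d$, let $h_k$ be obtained from $h_{k-1}$ by integrating out $v_k$ against the exponential law with mean $m_k$. Thus $h_k$ depends only on $v_{k+1},\dots,v_d$, and $h_d=\gamma(h_0)$.

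The density of $A\eta$ has uniformly bounded support and derivatives. Hence, for $n=0,1,2$, all derivatives of order $n$ of each $h_k$ are bounded by $C\sigma^{-n}\omega$.

### Step 3: the Stein equation in coordinate $k$

Fix $k$. Define $f=f(v_k,\dots,v_d)$ by $f|_{v_k=0}=0$ and
$$\partial_kf(v)=-\int_0^\infty(h_{k-1}-h_k)(v+m_kse_k)\,e^{-s}\,ds.$$
Then
$$m_k\partial_{kk}f-\partial_kf=h_{k-1}-h_k\quad\text{on }\mathbb R^d,\qquad \partial_kf|_{v_k=0}=0.$$
Using $a_3m_k\le1/4$ and $\int_0^ue^{a_3s}ds\le e^{a_3u}/a_3$, we obtain, for $j,l>k$,
$$|f|+|\partial_kf|+|\partial_{kk}f|\le C\omega,\qquad |\partial_jf|+|\partial_{kj}f|\le\frac{C\omega}{\sigma},\qquad |\partial_{jl}f|\le\frac{C\omega}{\sigma^2}.\tag{17}$$
In particular, $|\partial_kf(v)|\le C|v_k|\omega(v)$. So (13) gives $|\bar\nu_k(\partial_kf)|\le C\varepsilon$.

Insert $f$ into (14) and divide by $\delta_k^2H_{kk}$. The terms in which all indices equal $k$ sum to
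$$\bar\pi(h_{k-1}-h_k)+\bar\nu_k(\partial_kf).$$
By (17), the first-order terms with $j=k<i$ are $O(\varepsilon)$. Those with $k<j\le i$ are $O(\varepsilon^2/\sigma)$, hence also $O(\varepsilon)$. Therefore
$$|\bar\pi(h_{k-1}-h_k)|\le C\varepsilon+C\varepsilon\sum_{j>k}|\bar\pi(\partial_{kj}f)|+C\varepsilon^2\sum_{j,l>k}|\bar\pi(\partial_{jl}f)|.\tag{18}$$

Under $\gamma$ we can integrate by parts:
$$\gamma(\partial_ju)=m_j^{-1}\big\{\gamma(u)-\gamma(u|_{v_j=0})\big\}.\tag{19}$$
With (17), this gives $|\gamma(\partial_{kj}f)|\le C$ and $|\gamma(\partial_{jl}f)|\le C/\sigma$. By (17) and the definition of $\Delta$,
$$|\bar\pi(\partial_{kj}f)|\le C+\frac{C\Delta}{\sigma},\qquad |\bar\pi(\partial_{jl}f)|\le\frac C\sigma+\frac{C\Delta}{\sigma^2}.$$
Since $\varepsilon\le\sigma$, the right side of (18) is at most $C\varepsilon+C\Delta\varepsilon/\sigma$.

### Step 4: conclusion

Sum over $k$, add (16), and take the supremum over $h$. For some constant $C_*\ge1$,
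$$\Delta\le C_*\sigma+C_*\frac{\varepsilon}{\sigma}\,\Delta\qquad(\varepsilon\le\sigma\le1).$$
Take $\varepsilon_0\le1/(2C_*)$ and $\sigma=2C_*\varepsilon$. Since $\Delta<\infty$, we get $\Delta\le4C_*^2\varepsilon$.

Finally, put $a=a_3/2$, and let $|g(x)|\le e^{a|x|}$. Then $|g\circ A^{-1}|\le\omega$. Since $\det A=1$,
$$\Big|\mathbb Eg(\hat Z)-\int g(x)p(Ax)\,dx\Big|\le\Delta.$$
The first estimate in (15) completes the proof. ∎

## 7. Proof of Theorem 2

Choose $f=f(v_k,v_{k+1})\in C_c^\infty((0,\infty)^2)$ with $\gamma(f)=m_km_{k+1}$, and put
$$h=H_{kk}(m_k\partial_{kk}f-\partial_kf).$$
For these functions the boundary term in (19) vanishes when $j\in\{k,k+1\}$. Hence
$$\gamma(\partial_kf)=m_{k+1},\qquad \gamma(\partial_{k,k+1}f)=1,\qquad \gamma(h)=\gamma(\partial_kh)=0.$$
Applying (19) to $x_kh$ and to $x_k\partial_kf$ also gives
$$\gamma(x_k\partial_{k+1}h)=\frac{\gamma(x_kh)}{m_{k+1}}=-\frac{H_{kk}m_k\,\gamma(\partial_kf)}{m_{k+1}}=-\tfrac12\Sigma_{kk}.$$

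Since $|\partial_kf(v)|\le C\min(v_k^2,v_{k+1}^2)$, (13) shows that $\bar\nu_k(\partial_kf)$ and $\bar\nu_{k+1}(\partial_kf)$ are $O(\varepsilon^2)$. Dividing (14) by $\delta_k^2$ gives
$$\mathbb Eh(V)=-\varepsilon_k\big\{\Sigma_{k,k+1}\bar\pi(\partial_{k,k+1}f)-H_{k,k+1}\bar\pi(\partial_kf)\big\}+O(\varepsilon^2).$$
Because $\Delta=O(\varepsilon)$, we may replace $\bar\pi$ by $\gamma$ inside the braces:
$$\mathbb Eh(V)=-\varepsilon_k(\Sigma_{k,k+1}-H_{k,k+1}m_{k+1})+O(\varepsilon^2).\tag{20}$$

On the other hand, $V_1=\hat Z_1$, and for $j\ge2$,
$$V_j=\hat Z_j+\varepsilon_{j-1}U_{j,j-1}\hat Z_{j-1}+O(\varepsilon^2|\hat Z|).$$
Taylor's formula and Theorem 1(b),(c) give
$$\mathbb Eh(V)=\mathbb Eh(\hat Z)+\varepsilon_{k-1}U_{k,k-1}\gamma(x_{k-1}\partial_kh)+\varepsilon_kU_{k+1,k}\gamma(x_k\partial_{k+1}h)+O(\varepsilon^2).$$
The second term on the right is absent if $k=1$. Otherwise it vanishes, since $\gamma(x_{k-1}\partial_kh)=m_{k-1}\gamma(\partial_kh)=0$. The third term equals $-\frac12\varepsilon_kU_{k+1,k}\Sigma_{kk}$.

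Comparing with (20) gives $\mathbb Eh(\hat Z)=-\chi_k\varepsilon_k+O(\varepsilon^2)$. Since $\gamma(h)=0$, this proves the theorem. ∎

## 8. Proof of Theorem 3

We use induction on $k$. Suppose the first $k-1$ leading principal minors are positive. Then there is a vector $u$ with $u_k=1$, $u_j=0$ for $j>k$, and $u'R_i=0$ for $i<k$. The number $t=u'R_k$ is the ratio of the $k$th to the $(k-1)$st leading minor. Suppose, for a contradiction, that $t\le0$.

Put $X=\delta_ku'Z$ and $s=\frac12u'\Gamma u>0$. By tightness, $X-\hat Z_k\to0$ in probability under $\pi$. So, along a subsequence, $X$ converges in law to a variable $X_\infty$ with values in $[0,\infty)$.

Choose $\theta>|t|/s$. Let $g\le0$ be smooth, with $g(v)=0$ for $v\le-1$ and $g(v)=-e^{-\theta v}$ for $v\ge0$. Apply (2) to $f(z)=\int_0^{\delta_ku'z}g(v)\,dv$, which lies in $C_b^2$, and divide by $\delta_k^2$:
$$\pi\big(s\,g'(X)-t\,g(X)\big)+t\,\nu_k\big(g(X)\big)=O(\varepsilon).$$
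The second term is nonnegative. The first converges to $(s\theta+t)\,\mathbb Ee^{-\theta X_\infty}>0$. This is a contradiction, so $t>0$.

Every principal minor is a leading principal minor for some ordering of the coordinates. So tightness in every ordering forces $R$ to be a P-matrix. Conversely, the P-matrix property is invariant under reordering, so Theorem 1 applies in every ordering. ∎

**Remark.** We do not characterize the admissible matrices for one fixed ordering. There, positivity of the leading minors alone is not enough for Theorem 1. The matrix
$$R=\begin{pmatrix}1&2&2\\0&1&1\\1&0&1\end{pmatrix}$$
is completely-S, and its leading minors all equal $1$. While $Z_1,Z_2>0$, the coordinate $Z_3$ is a one-dimensional reflecting Brownian motion whose regulator grows at long-run rate $\delta_1+\delta_3$. So $(Z_1,Z_2)$ has long-run velocity $(\delta_1-2\delta_2,\ \delta_1-\delta_2)$. When $\varepsilon<1/2$ and $Z_1(0),Z_2(0)$ are large, the process therefore escapes to infinity with positive probability.
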